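\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\outt}{\mathrm{Out}(F_3)}
\newcommand{\G}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\IW}{IW}

\begin{document}

\title{Shortest edges and\\ the minimal stretch factor in $\mathrm{Out}(F_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrew, Hillen, Lyman, and Pfaff proved that the least stretch factor of a fully irreducible element of $\outt$ is the real root of $t^5-t-1$. We deduce this directly from the existence of train tracks, by following the images of one shortest edge. We also give short proofs, by hand, that their minimizer is principal and that its train track map is the only principal one with a single fold.
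\end{abstract}

\maketitle

\section{Introduction}

Let $\vphi$ be an outer automorphism of the free group $F_r$, and write $\|w\|$ for cyclically reduced length in a fixed basis. The \emph{stretch factor} of $\vphi$ is
\[
\lambda(\vphi)=\sup_{w\in F_r}\ \limsup_{n\to\infty}\|\vphi^n(w)\|^{1/n}.
\]
One calls $\vphi$ \emph{fully irreducible} when no nontrivial proper free factor has a $\vphi$-periodic conjugacy class. Let $\psi\in\outt$ be the class of the automorphism
\[
x\mapsto y,\qquad y\mapsto z,\qquad z\mapsto zx^{-1},
\]
and let $\theta\approx1.167$ be the real root of $t^5-t-1$. Our purpose is to give a simple proof of the main theorem of Andrew, Hillen, Lyman, and Pfaff \cite{AHLP}.

\begin{thmA}
The outer automorphism $\psi$ is fully irreducible and $\lambda(\psi)=\theta$. Every fully irreducible $\vphi\in\outt$ satisfies $\lambda(\vphi)\geq\theta$.
\end{thmA}

The only result quoted in our proof is the train track theorem of Bestvina and Handel \cite{BH}. It represents $\vphi$ by a map $f$ that stretches a metric graph with at most six edges uniformly by $\lambda(\vphi)$. Suppose $\lambda(\vphi)<\theta$, and let $e$ be a shortest edge. Comparing lengths shows that $e,f(e),\dots,f^5(e)$ are six different edges. Counting their endpoints then shows that the graph is disconnected. As for $\psi$, full irreducibility is visible in the abelianization, and only an upper bound on its stretch factor remains to be checked.

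The lower bound in \cite{AHLP} is arithmetic. There one folds to reach a graph with at most five edges, uses primitivity of the transition matrix \cite{K} to see that the stretch factor is a Perron number, and consults Boyd's computed tables \cite{Boyd} of the smallest Perron numbers of each degree. Full irreducibility of $\psi$ is obtained from Pfaff's criterion \cite{P} and a computer check for periodic Nielsen paths.

A second route to the lower bound comes from work of Hillen \cite{H}. She proves that $\lambda^n\geq m+1$ for an irreducible map with $n$ edges and $m$ folds, an inequality related to one of Ham and Song \cite{HS}, and she classifies the graphs carrying irreducible single-fold maps. She also deduces that the minimizer is unique up to conjugacy, which we do not reprove. Our proof of Theorem A needs no tables, fold decompositions, classification, or matrix inequalities. Its closest antecedent is the use of \emph{stacks}, which are runs of edges each mapping onto the next, by Algom-Kfir and Rafi \cite{AR} and then in \cite{H}. Detecting irreducibility in the abelianization is a classical device; see Gersten and Stallings \cite{GS}.

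It is further shown in \cite{AHLP} that $\psi$ is \emph{principal}, and that its representative $\g$, recalled in \S\ref{s:map}, has the following uniqueness property. We include short proofs of both facts. They are not needed for Theorem A, and they do not use the principal stratum automaton of \cite{AHLP}.

\begin{thmB}
Let $r\geq3$. An irreducible train track map that represents a principal fully irreducible element of $\out$, and that is a single fold followed by a graph isomorphism, agrees with $\g$ after relabeling its oriented edges.
\end{thmB}

\subsection*{Structure of the paper}
Notation and quoted results are in \S\ref{s:background}. We treat the example $\psi$ in \S\ref{s:map} and prove Theorem A in \S\ref{s:minimal}. In \S\ref{s:principal} we show that $\psi$ is principal and prove Theorem B.

\section{Background}\label{s:background}

\subsection{Graphs \& edge maps}
Our graphs are finite and connected, with all valences at least $3$. Edges are counted without orientation, and $\bar e$ is the reverse of an oriented edge $e$. A \emph{loop} is an edge whose two endpoints coincide. A rank-$3$ graph with $E$ edges and $V$ vertices satisfies $E-V=2$ and $2E\geq3V$. So it has at most six edges, and if it has six then it has four vertices, all trivalent. It has at most three loops, since loops are independent in homology.

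An \emph{edge map} sends vertices to vertices and edges to nonempty edge paths. We apply edge maps to paths by concatenation, without cancelling. A path is \emph{tight} if it has no subpath $e\bar e$.

\subsection{Train track maps}
An edge map $f\colon\G\to\G$ is a \emph{train track map} if $f^k(e)$ is tight for every edge $e$ and every $k\geq1$. It is \emph{irreducible} if no nonempty proper union of edges is mapped into itself. We use the train track theorem in its usual metric form, in which the edge lengths are the entries of a Perron--Frobenius eigenvector.

\begin{thm}[{\cite[Theorem 1.7, its proof, and Remark 1.8]{BH}}]\label{t:BH}
Each fully irreducible $\vphi\in\out$, $r\geq2$, has $\lambda(\vphi)>1$ and is represented by an irreducible train track map $f$ on a rank-$r$ graph. The edges can be given positive lengths so that $f$ multiplies the length of every edge by $\lambda(\vphi)$.
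\end{thm}

\subsection{Nielsen paths \& principal outer automorphisms}\label{ss:principal}
This subsection is used only in \S\ref{s:principal}. Let $f\colon\G\to\G$ be an edge map. A \emph{direction} is an oriented edge, and $Df(e)$ is the first edge of $f(e)$. A \emph{turn} is a pair of distinct directions with the same initial vertex. It is \emph{illegal} if a power of $Df$ identifies the two directions, and \emph{legal} otherwise. A tight path containing $ab$ \emph{takes} the turn $\{\bar a,b\}$, and it is \emph{legal} if it takes only legal turns.

Now let $f$ be an irreducible train track representative of a fully irreducible $\vphi\in\out$. A \emph{periodic Nielsen path} (PNP) is a nontrivial immersed path that is homotopic rel endpoints to its image under some positive power of $f$. Its endpoints need not be vertices.

At a periodic vertex, the \emph{stable Whitehead graph} has the periodic directions as vertices, two being joined when some $f^k(e)$ takes the turn between them. If $f$ has no PNP, the \emph{ideal Whitehead graph} $\IW(\vphi)$ is the disjoint union of the stable Whitehead graphs with at least three vertices. It does not depend on the choice of such an $f$ \cite{HM}. Following \cite{AKP}, $\vphi$ is \emph{principal} if it has such a representative and $\IW(\vphi)$ consists of $2r-3$ triangles. We quote two standard facts.
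\begin{itemize}
\item[(N1)] If $f$ has a PNP, then it has one of the form $\bar\alpha\beta$, where $\alpha$ and $\beta$ are nontrivial legal paths whose initial directions form an illegal turn \cite[Lemma 3.4]{BH}.
\item[(N2)] If $\vphi$ is principal, then none of its irreducible train track representatives has a PNP \cite[\S4]{MP}; see also \cite[Remark 2.37]{AKP}. Each therefore has $2r-3$ vertices with three periodic directions apiece.
\end{itemize}

\section{The minimizing map}\label{s:map}

Let $\Delta$ be the graph with vertices $v_i$, $i\in\ZZ/3$, and edges $e_0,\dots,e_4$, where $e_i$ runs from $v_i$ to $v_{i+1}$. Define $\g\colon\Delta\to\Delta$ by $\g(v_i)=v_{i+1}$ and
\[
e_0\mapsto e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto\bar e_1\bar e_0.
\]
This is the map of \cite{AHLP}, where $e_0,\dots,e_4$ are called $c,e,a,\bar b,d$.

\begin{center}
\begin{tikzpicture}[>=stealth,scale=0.9]
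\node (a) at (0,0) {$v_0$};
\node (b) at (2,2.2) {$v_1$};
\node (c) at (4,0) {$v_2$};
\draw[->] (a) -- node[below right] {$e_0$} (b);
\draw[->] (b) -- node[below left] {$e_1$} (c);
\draw[->] (c) -- node[below] {$e_2$} (a);
\draw[->] (a) to[bend left=40] node[above left] {$e_3$} (b);
\draw[->] (b) to[bend left=40] node[above right] {$e_4$} (c);
\end{tikzpicture}
\end{center}

\begin{lem}\label{l:upper}
The map $\g$ represents $\psi$, and $\lambda(\psi)\leq\theta$.
\end{lem}

\begin{proof}
The spanning tree $e_0\cup e_1$ gives the basis
\[
x=e_0\bar e_3,\qquad y=e_0e_1\bar e_4\bar e_0,\qquad z=e_0e_1e_2
\]
of $\pi_1(\Delta,v_0)$. The homomorphism $\gamma\mapsto e_0\,\g(\gamma)\,\bar e_0$ sends these elements to
\[
e_0e_1\bar e_4\bar e_0=y,\qquad e_0e_1e_2e_0e_1\bar e_1\bar e_0=z,\qquad e_0e_1e_2e_3\bar e_0=zx^{-1}.
\]
So $\g$ represents $\psi$. Give $e_i$ length $\theta^i\geq 1$. Since $\theta^5=\theta+1$, the map $\g$ multiplies all lengths by $\theta$. If a closed path of length $C$ represents $w$, then its $n$th image has at most $C\theta^n$ edges. Hence $\|\psi^n(w)\|\leq C\theta^n$.
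\end{proof}

\begin{lem}\label{l:irreducible}
The outer automorphism $\psi$ is fully irreducible.
\end{lem}

\begin{proof}
The automorphism $A$ of $\ZZ^3$ induced by $\psi$ has characteristic polynomial $p(t)=t^3-t^2+1$. This is irreducible over $\mathbb Q$ because $p(\pm1)\neq0$.

Suppose $\psi^k$, with $k\geq1$, preserves the conjugacy class of a free factor of rank $1$ or $2$. Then $A^k$ preserves a direct summand $L\subset\ZZ^3$ of that rank. One of $L$ and $\ZZ^3/L$ is infinite cyclic, so $A^k$ has an eigenvalue $\pm1$. Thus $p$ shares a root with $t^{2k}-1$, and so divides it. But the cubic $p$ has a real root, which is not $\pm1$. This is a contradiction.
\end{proof}

\section{Shortest edges \& minimal stretch factors}\label{s:minimal}

\begin{prop}\label{p:lower}
Let $\G$ be a rank-$3$ graph with positive edge lengths. If a train track map $f\colon\G\to\G$ multiplies every edge length by $\lambda>1$, then $\lambda\geq\theta$.
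\end{prop}

\begin{proof}
Suppose $\lambda<\theta$. Then $\lambda^4<\theta^4=1+\theta^{-1}<1+\lambda^{-1}$, so
\[
\lambda^4<2\qquad\text{and}\qquad\lambda^5<1+\lambda.
\]
Rescale so that the least edge length is $1$. A nonempty edge path of length less than $2$ is then a single edge. Let $e$ be any edge of length $1$.

\smallskip
\noindent\emph{Step 1: $e,f(e),\dots,f^4(e)$ are distinct edges, and neither $e$ nor $f(e)$ is a loop.}
Their lengths $1,\lambda,\dots,\lambda^4$ are distinct and less than $2$. If $e$ or $f(e)$ were a loop, then $f(e),\dots,f^4(e)$ would be four loops in a graph of rank $3$.

\smallskip
\noindent\emph{Step 2: $f^5(e)$ is also a single edge.}
First, no edge has length in the open interval $(1,\lambda)$. Indeed, its image would be an edge with length in $(\lambda,\lambda^2)$, and with those of Step 1 we would have seven edges.

Now suppose that $f^5(e)$ begins with two edges $ab$. Its length is less than $1+\lambda$, so $a$ and $b$ are both shorter than $\lambda$, and hence have length $1$. Step 1 therefore applies to them: $a,b,f(a),f(b)$ are edges and none is a loop. The paths $ab$ and $f(a)f(b)$ are tight, since they lie in $f^5(e)$ and $f^6(e)$. A tight path can cross the same edge twice in succession only if that edge is a loop. So $\G$ has two edges of length $1$ and two of length $\lambda$. With $f^2(e),f^3(e),f^4(e)$, we again have seven edges.

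\smallskip
\noindent\emph{Step 3: counting endpoints.}
We now know that $\G$ consists of the six edges $e,f(e),\dots,f^5(e)$, so it has four trivalent vertices. Let $u\neq v$ be the endpoints of $e$. As formal sums of vertices,
\begin{equation}\label{e:ends}
\sum_{i=0}^{5}\bigl(f^i(u)+f^i(v)\bigr)=3\sum_{w}w,
\end{equation}
where $w$ runs over all vertices. Each vertex occurs three times on the left, hence at least once with $i\geq1$. So $f$ permutes the vertices. It fixes none of them, since a fixed vertex would equal $u$ or $v$ and would occur six times. A permutation of four points with no fixed point has order $2$ or $4$, so $f^4$ fixes every vertex.

Applying $f$ to \eqref{e:ends} leaves the right side unchanged. Comparing left sides gives
\[
u+v=f^6(u)+f^6(v)=f^2(u)+f^2(v).
\]
Thus $e$, $f^2(e)$, and $f^4(e)$ all join $u$ and $v$. As $u$ and $v$ are trivalent, no edge joins them to the other two vertices. This contradicts the connectedness of $\G$.
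\end{proof}

\begin{thmA}
The outer automorphism $\psi$ is fully irreducible and $\lambda(\psi)=\theta$. Every fully irreducible $\vphi\in\outt$ satisfies $\lambda(\vphi)\geq\theta$.
\end{thmA}

\begin{proof}
The last assertion follows from Theorem~\ref{t:BH} and Proposition~\ref{p:lower}. It applies to $\psi$ by Lemma~\ref{l:irreducible}, and Lemma~\ref{l:upper} then gives $\lambda(\psi)=\theta$.
\end{proof}

\section{Principality \& uniqueness of the single-fold map}\label{s:principal}

We exclude Nielsen paths by the usual method of determining their two legs one edge at a time; compare \cite[\S3.4]{HM}.

\begin{prop}\label{p:principal}
The map $\g$ is an irreducible train track map with no PNP, and $\psi$ is principal.
\end{prop}

\begin{proof}
Irreducibility is immediate from the definition of $\g$. The map $D\g$ sends $\bar e_0$ to $\bar e_1$ and cyclically permutes the other nine directions in the order
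\[
(d_0,\dots,d_8)=(e_0,e_1,e_2,e_3,e_4,\bar e_1,\bar e_2,\bar e_3,\bar e_4).
\]
So $\{\bar e_0,e_4\}$ is the only illegal turn. The only turn taken by the image of an edge is $\{e_1,\bar e_0\}$, which is legal, so $\g$ is a train track map. This turn maps to $\{d_2,d_5\}$, whose orbit consists of the turns $\{d_i,d_{i+3}\}$, $i\in\ZZ/9$. The stable Whitehead graphs are therefore three triangles, and it remains to exclude PNPs.

Suppose $\bar\alpha\beta$ is a PNP as in (N1). None of its tightened iterates is legal, because legal paths stay legal. Extend $\alpha$ and $\beta$ to infinite legal rays. For each $k\geq0$, deleting the common initial segment of their $\g^k$-images must then leave two rays that begin with the illegal turn. Name these rays so that
\[
\alpha_k=\bar e_0\,\alpha_k',\qquad \beta_k=e_4\,\beta_k'.
\]
Their images are $\bar e_1\g(\alpha_k')$ and $\bar e_1\bar e_0\g(\beta_k')$. Only $\bar e_1$ cancels, as $\bar e_0$ is not in the image of $D\g$. Hence
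\begin{equation}\label{e:legs}
\beta_{k+1}=\g(\alpha_k'),\qquad\alpha_{k+1}=\bar e_0\,\g(\beta_k').
\end{equation}
Every direction other than $\bar e_0$ and $\bar e_1$ has exactly one $D\g$-preimage. Using the two equations of \eqref{e:legs} alternately, we obtain the following, row by row, each for all $k$:
\begin{align*}
\alpha_k&=\bar e_0e_3\cdots, & \beta_k&=e_4e_2\cdots,\\
\alpha_k&=\bar e_0e_3e_1\cdots, & \beta_k&=e_4e_2e_0\cdots,\\
\alpha_k&=\bar e_0e_3e_1\bar e_4\cdots, & \beta_k&=e_4e_2e_0\bar e_3\cdots.
\end{align*}
But then $\beta_{k+1}=\g(e_3e_1\bar e_4\cdots)=e_4e_2e_0e_1\cdots$, which contradicts the last entry.
\end{proof}

A \emph{fold} \cite{S} identifies initial segments of two edges. It preserves the number of edges exactly when it is a \emph{proper full fold}, identifying all of one edge with a proper initial segment of the other. The map $\g$ is the proper full fold of $e_4$ over $\bar e_0$, followed by a graph isomorphism. The reduction to a triangle in the next proof is a version of Hillen's classification of single-fold maps by polygonal graphs \cite[Theorem C]{H}; we give the argument in full.

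\begin{thmB}
Let $r\geq3$. An irreducible train track map that represents a principal fully irreducible element of $\out$, and that is a single fold followed by a graph isomorphism, agrees with $\g$ after relabeling its oriented edges.
\end{thmB}

\begin{proof}
Let $h\colon\G\to\G$ be such a map. Its fold preserves the number of edges, so it is a proper full fold. Thus $h$ permutes the vertices. Moreover, there are a permutation $\pi$ of the edges and an edge $c$ such that $h(e)=\pi(e)$ for $e\neq c$, while $h(c)$ is a two-edge path crossing $\pi(c)$. By irreducibility every cycle of $\pi$ contains $c$, so $\pi$ is a single cycle. Label and orient the edges $e_0,\dots,e_{n-1}$ so that $h(e_i)=e_{i+1}$ for $i<n-1$ and $h(e_{n-1})$ is a two-edge path crossing $e_0$.

Let $e_0$ run from $u$ to $v$. Then $e_i$ runs from $h^i(u)$ to $h^i(v)$, and $h(e_{n-1})$ runs from $h^n(u)$ to $h^n(v)$. If $u$ and $v$ lay in different $h$-orbits, these orbits would form a bipartition of $\G$, and no two-edge path could join them. So the vertices form a single orbit, of size $m$ say, and $v=h^s(u)$ for some $s$. Connectedness gives $\gcd(s,m)=1$, and the path $h(e_{n-1})$ gives $\pm s\pm s\equiv s\pmod m$ for some choice of signs. Hence $m$ divides $3$. By (N2), $m\geq2r-3\geq3$. Therefore $m=r=3$ and $n=5$, and $h$ has nine periodic directions.

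Reversing all edges if necessary, we may take $s=1$, and then $\G=\Delta$ with $v_i=h^i(u)$. The two-edge path $h(e_4)$ runs from $v_2$ to $v_0$ and crosses $e_0$, so it is $\bar e_1\bar e_0$ or $\bar e_4\bar e_0$. In the second case only the six directions $e_0,\dots,e_4,\bar e_4$ are periodic. So $h(e_4)=\bar e_1\bar e_0$, that is, $h=\g$.
\end{proof}

\end{document}
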